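# Universal Neyman–Pearson Classification of Quantum States: The Cost of Training

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Neyman–Pearson classification of $n$ copies of a quantum state when the alternative state, and possibly the null state, is available only through training copies. For classical sources, training data from the alternative have no effect on the optimal error exponent. We show that for non-commuting states no finite training-to-observation ratio recovers the exponent of the test that knows both states, and we determine the loss. With $k_0,k_1\gg n$ training copies, the logarithm of the type-II error probability increases by $n^2(\kappa_0/k_0+\kappa_1/k_1)$, up to lower-order and logarithmic terms. The constants are explicit. They are attained by an explicit classifier and are locally minimax optimal, in every dimension and along the whole error exponent tradeoff. For qubits, we construct a uniformly optimal symmetric classifier for all training lengths. For a known null state, we find the optimal Stein exponent at every ratio, exactly for qubits and to leading order for close hypotheses in any dimension. Finally, we show that measuring the training copies first increases the cost by an unbounded factor.

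## I. Introduction

A detector that must choose between two explanations of its data seldom has an exact description of both. Often one of them is known only through examples. In the formulation of Neyman and Pearson [1], the type-I error probability must then stay below a prescribed level whatever the unknown source is, and the type-II error probability is to be minimized. The benchmark is the test that knows both hypotheses, and the basic question is how much training is needed to match it.

For classical sources on a finite alphabet, Hoeffding [2] showed that the optimal error exponent is attainable with no knowledge of the alternative. Gutman [3] treated two unknown distributions. His classifier, whose second-order performance was found by Zhou, Tan and Motani [4], also ignores the training sequence of the alternative. Not knowing the alternative does affect lower-order terms [5]. Boroumand and Guillén i Fàbregas [6] proposed a classifier for a known null that recovers both the exponent and the order of the prefactor of the likelihood ratio test, once the training-to-observation ratio exceeds a finite threshold.

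This paper takes up the question of [6] for quantum sources. For two known states, the optimal exponents are given by the quantum Stein lemma [7], [8] and the quantum Hoeffding bound [9]–[11]. Hoeffding's universality theorem, however, fails [12], [13]. For composite hypotheses, the literature offers regularized formulas [12], [14], [15] and single-copy bounds [13], [16]. Universal tests are studied in [17], [18], and the reverse relative entropy of Keyl [19] arises in testing problems with symmetry [20], [21]. Learning to classify a single copy is studied in [22], [23]. To our knowledge, none of these works determines how the error exponent depends on the amount of training.

We determine this dependence. Our main result is the exact leading cost of training, with a matching converse. It implies that the threshold of [6] is infinite for non-commuting states, already at the level of the exponent. Matching the benchmark within a polynomial factor takes of the order of $n^2/\log n$ training copies. We also solve two cases at every finite ratio: qubits, and close hypotheses in the Stein regime. Our exponent formulas assume full-rank states. We do not determine polynomial prefactors, or the exact exponent for distant hypotheses at a fixed ratio in dimension three or more.

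The classifier weights each alternative by its target error probability, as in the competitive minimax approach of [24], [25]. Its analysis uses universal symmetric states in the manner of Hayashi [26]. The converse uses Hirschman's interpolation inequality, as did the trace inequalities of Sutter, Berta and Tomamichel [27].

Section II sets up the problem. Section III presents the classifier and the cost of training. Section IV treats the Stein regime, and Section V treats classifiers that measure the training copies first. The proofs are in the Appendices.

## II. Preliminaries

Let $\mathcal S$ be the set of density matrices on $\mathbb C^d$, and let $\mathcal S_a=\{\rho\in\mathcal S:\rho\ge aI\}$. We write $\langle X,Y\rangle=\operatorname{tr}X^*Y$, and $\|\cdot\|$ is the corresponding norm. A pair of states $\theta=(\theta_0,\theta_1)=(\rho,\sigma)$ is *faithful* if both are positive definite.

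The classifier receives $k_0$ copies of $\rho$, then $n$ copies of the state to be classified, then $k_1$ copies of $\sigma$. Under the null and alternative hypotheses, the joint state is respectively
$$\mathbf A_\theta=\rho^{\otimes k_0}\otimes\rho^{\otimes n}\otimes\sigma^{\otimes k_1},\qquad \mathbf B_\theta=\rho^{\otimes k_0}\otimes\sigma^{\otimes n}\otimes\sigma^{\otimes k_1}.\tag{1}$$
A classifier is an operator $0\le T\le I$, with error probabilities
$$\epsilon_0(T|\theta)=\operatorname{tr}\mathbf A_\theta(I-T),\qquad \epsilon_1(T|\theta)=\operatorname{tr}\mathbf B_\theta T.\tag{2}$$
It has *level* $\epsilon$ if $\epsilon_0(T|\theta)\le\epsilon$ for all $\theta\in\mathcal S^2$.

We write $k_j=\infty$ when $\theta_j$ is known. The corresponding training block is then omitted, and $T$ may depend on $\theta_j$. The setting of [6] is $k_0=\infty$. We let $N$ be the total number of copies present, $\delta_j=n/k_j$, and $\delta=\max\{\delta_0,\delta_1\}$.

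For a state $\rho$ and a positive definite $G$, the Petz Rényi divergence of order $1-t$ is
$$R_t(\rho\|G)=-\frac1t\log\operatorname{tr}\rho^{1-t}G^t,\qquad 0<t\le1.\tag{3}$$
As $t\downarrow0$, it increases to $R_0(\rho\|G)=D(\rho\|G)=\operatorname{tr}\rho(\log\rho-\log G)$. We abbreviate $R_t(\theta)=R_t(\rho\|\sigma)$. The function $\psi(t)=tR_t(\theta)$ is concave and nonnegative, and $\psi(\frac12)\ge\frac12\|\sqrt\rho-\sqrt\sigma\|^2\ge\frac18\|\rho-\sigma\|^2$. Hence
$$R_t(\rho\|\sigma)\ge\tfrac14(1-t)\|\rho-\sigma\|^2.\tag{4}$$

Let $\theta$ be faithful and $0<E_0<D(\sigma\|\rho)$. Denote by $\beta_n(\theta)$ the least type-II error probability at level $e^{-nE_0}$ when both states are known. Its exponent is [9]–[11]
$$E_1^*(\theta)=\max_{0<t\le1}\Big\{R_t(\theta)-\frac{1-t}{t}E_0\Big\}>0.\tag{5}$$
The maximizer $t^*(\theta)$ solves $\psi(t)-t\psi'(t)=E_0$. Since $\psi''<0$, it is unique, lies in $(0,1)$ and is smooth in $\theta$.

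Finally, for $A,B\ge0$, let $T=\{A>B\}$ be the projector onto the positive eigenspaces of $A-B$. This is the Helstrom test, and it satisfies [9]
$$\operatorname{tr}A(I-T)+\operatorname{tr}BT\le\operatorname{tr}A^{1-t}B^t,\qquad 0<t<1.\tag{6}$$

## III. Fixed Sample Size Universal Classifier

Given a target exponent function $E(\theta)$, we use the classifier
$$T=\{A>\lambda B\},\qquad A=\int_{\mathcal S^2}\mathbf A_\theta\,d\theta,\qquad B=\sum_{\theta\in\mathcal N}e^{nE(\theta)}\mathbf B_\theta.\tag{7}$$
Here $d\theta$ is the uniform probability measure, $\mathcal N$ is a net of mesh $1/N$, and $\lambda$ sets the level. This is a joint measurement of the training and observed copies. A small part of the training is measured beforehand, only to estimate $t^*(\theta)$.

To state the cost of training, define for $x,y>0$ and $0\le t<1$
$$w_t(x,y)=\frac{x+y}2-\frac t2(x^t+y^t)\frac{x-y}{x^t-y^t},\qquad m_t(x,y)=\frac{t(x-y)^2}{(x^t-y^t)(x^{1-t}-y^{1-t})},\tag{8}$$
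extended by continuity to $x=y$ and $t=0$. Let $\mathsf W_\sigma$ and $\mathsf M_\sigma$ be the linear maps that multiply the $(i,j)$ entry of a matrix, in an eigenbasis of $\sigma$, by $w_t(\sigma_i,\sigma_j)$ and $m_t(\sigma_i,\sigma_j)$. Let $L_j$ be the gradient of $R_t(\theta)$ with respect to the state $\theta_j$, normalized by $\operatorname{tr}\theta_jL_j=0$. Put
$$\kappa_0(t,\theta)=\tfrac12\langle L_0,(\mathsf W_\rho+\mathsf M_\rho)L_0\rangle,\qquad \kappa_1(t,\theta)=\tfrac12\langle L_1,\mathsf W_\sigma L_1\rangle.\tag{9}$$

With $u=\frac12\log(x/y)$, we have $w_t=\frac{x-y}2(\coth u-t\coth tu)$. This is positive for $x\ne y$ and zero for $x=y$. In an eigenbasis of $\sigma$,
$$(L_1)_{ij}=-\frac{(\rho^{1-t})_{ij}}{\operatorname{tr}\rho^{1-t}\sigma^t}\cdot\frac{\sigma_i^t-\sigma_j^t}{t(\sigma_i-\sigma_j)},\qquad i\ne j.\tag{10}$$
Therefore $\kappa_1=0$ if and only if $\rho$ and $\sigma$ commute.

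In the next two theorems, $\mathcal K$ is a compact set of faithful pairs with $D(\sigma\|\rho)>E_0>0$, and $\kappa_j(\theta)=\kappa_j(t^*(\theta),\theta)$.

**Theorem 1.** *There is a constant $C$ such that, for all $n\ge C$ and $Cn\le k_0,k_1\le\infty$, some classifier of level $e^{-nE_0}$ satisfies, for every $\theta\in\mathcal K$,*
$$\log\epsilon_1(T|\theta)\le-nE_1^*(\theta)+n^2\Big(\frac{\kappa_0(\theta)}{k_0}+\frac{\kappa_1(\theta)}{k_1}\Big)+C(n\delta^2+\log n).\tag{11}$$

*Proof:* See Appendix A.

A converse cannot hold at every single pair, because a classifier may guess $\sigma$ correctly. The next result shows that (11) cannot be improved on any neighborhood.

**Theorem 2.** *For every sufficiently small $r>0$ there is a constant $C$ with the following property. Let $n\ge C$, $Cn\le k_0,k_1\le\infty$ and $\theta\in\mathcal K$. For every classifier of level $e^{-nE_0}$ there is a pair $\tilde\theta$ within distance $r$ of $\theta$, with $\tilde\theta_j=\theta_j$ if $k_j=\infty$, such that*
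$$\log\epsilon_1(T|\tilde\theta)\ge-nE_1^*(\tilde\theta)+n^2\Big(\frac{\kappa_0(\theta)}{k_0}+\frac{\kappa_1(\theta)}{k_1}\Big)-C(n\delta^2+\log n).\tag{12}$$

*Proof:* See Appendix B.

**Corollary 1.** *Let $\rho$ be known, and let $\sigma$ range over a small closed ball whose center does not commute with $\rho$, the resulting set $\mathcal K$ being as above. The minimax loss $\inf_T\max_{\theta\in\mathcal K}\log[\epsilon_1(T|\theta)/\beta_n(\theta)]$ at level $e^{-nE_0}$ is $o(n)$ if and only if $k_1/n\to\infty$. It is $O(\log n)$ if and only if $k_1=\Omega(n^2/\log n)$.*

*Proof:* The case $k_0=k_1=\infty$ of the two theorems gives $\log\beta_n=-nE_1^*+O(\log n)$. Once $k_1/n$ exceeds a large constant, the loss therefore lies between $cn^2/k_1-C\log n$ and $Cn^2/k_1+C\log n$, with $c>0$. The loss is also non-increasing in $k_1$. ∎

For qubits, there is a counterpart of the theorems of Hoeffding and Gutman for all training lengths. Call $T$ *symmetric* if it commutes with $U^{\otimes N}$ for every unitary $U$. When $\rho$ is known, we take it to be diagonal and require this only for diagonal $U$. As in [28], averaging makes any classifier symmetric. This preserves its level and does not increase its largest type-II error probability on any orbit.

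**Theorem 3.** *Let $d=2$. There is an absolute constant $C$ such that, for all $n$, $k_0\le\infty$, $k_1<\infty$ and $\epsilon\in(0,1)$, one symmetric classifier $T^\star$ of level $\epsilon$ satisfies*
$$\epsilon_1(T^\star|\theta)\le(N+1)^C\,\epsilon_1(T|\theta)$$
*for every $\theta$ and every symmetric classifier $T$ of level $\epsilon(N+1)^{-C}$.*

*Proof:* See Appendix C.

## IV. Stein Regime Classification

We now fix a level $\epsilon\in(0,1)$ and let $k_j=\lfloor\alpha_jn\rfloor$, with $0<\alpha_j\le\infty$. A sequence of level-$\epsilon$ classifiers $T_n$ has the exponent function
$$E_T(\theta)=\liminf_{n\to\infty}-\frac1n\log\epsilon_1(T_n|\theta).$$
A function $E$ is *achievable* on a set if $E_T\ge E$ there for some such sequence.

Let $\ell_{ij}=(\sigma_i-\sigma_j)/\log(\sigma_i/\sigma_j)$ be the logarithmic mean of the eigenvalues $\sigma_i,\sigma_j$. At $t=0$, the constants (9) become
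$$\kappa_0=\frac12V(\rho\|\sigma),\qquad \kappa_1=\frac12\sum_{i,j}|\rho_{ij}|^2\Big(\frac{\sigma_i+\sigma_j}{2\ell_{ij}^2}-\frac1{\ell_{ij}}\Big).\tag{13}$$
Here $V(\rho\|\sigma)=\operatorname{tr}\rho(\log\rho-\log\sigma)^2-D(\rho\|\sigma)^2$, and $\rho_{ij}$ is taken in an eigenbasis of $\sigma$. Thus $2\kappa_1$ is the gap between the ordinary and the Kubo–Mori variance of $L_1$. This gap is called the quantum variance in [29]. The corresponding two Fisher informations also appear in large deviations of state estimation [30].

**Theorem 4.** *Let $\mathcal K$ be a compact set of faithful pairs, let $r>0$ be sufficiently small, and put $\alpha=\min\{\alpha_0,\alpha_1\}$. There is a constant $C$ such that, for $\alpha\ge C$, the function*
$$D(\rho\|\sigma)-\frac{\kappa_0}{\alpha_0}-\frac{\kappa_1}{\alpha_1}-\frac C{\alpha^2}$$
*is achievable on $\mathcal K$. Conversely, for every sequence of level-$\epsilon$ classifiers and every $\theta\in\mathcal K$,*
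$$\sup_{\tilde\theta}\big\{D(\tilde\rho\|\tilde\sigma)-E_T(\tilde\theta)\big\}\ge\frac{\kappa_0(0,\theta)}{\alpha_0}+\frac{\kappa_1(0,\theta)}{\alpha_1}-\frac C{\alpha^2},$$
*where $\tilde\theta$ ranges over the pairs allowed in Theorem 2.*

*Proof:* See Appendix D.

From here on, $\rho$ is known and positive definite, and $\alpha=\alpha_1\in(0,\infty)$ is arbitrary.

For a qubit state $\omega$, let $r_\omega$ be the length of its Bloch vector, $z_\omega=\omega_{11}-\omega_{22}$, and $x_\omega=(r_\omega^2-z_\omega^2)^{1/2}$. Define
$$\Phi(\omega,\sigma)=\tfrac12\log\det\sigma+z_\omega\operatorname{artanh}z_\sigma+r_\omega\operatorname{arsinh}\frac{r_\omega x_\sigma}{x_\omega\sqrt{1-r_\sigma^2}}-z_\omega\operatorname{arsinh}\frac{z_\omega x_\sigma}{x_\omega\sqrt{1-z_\sigma^2}},\tag{14}$$
extended by continuity to $x_\omega=0$. Let $S$ denote the von Neumann entropy.

**Theorem 5.** *Let $d=2$ and let $\rho$ be diagonal. The function*
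$$E_\alpha(\sigma)=\min_{\tau\in\mathcal S}\Big\{-S(\rho)-\alpha S(\tau)-(1+\alpha)\,\Phi\Big(\frac{\rho+\alpha\tau}{1+\alpha},\sigma\Big)\Big\}\tag{15}$$
*is achievable on every $\mathcal S_a$, $a>0$. For every sequence of level-$\epsilon$ classifiers and every $\sigma>0$, we have $\inf_UE_T(U\sigma U^*)\le E_\alpha(\sigma)$, where $U$ ranges over diagonal unitaries. In particular, $E_\alpha$ is the optimal exponent of symmetric classifiers at every $\sigma$ simultaneously.*

*Proof:* See Appendix E.

**Example 1.** Let $\rho$ and $\sigma$ have Bloch vectors $(0,0,0.8)$ and $(0.8,0,0)$. Then $D(\rho\|\sigma)\approx0.879$. As $\alpha\to0$, (15) tends to Keyl's rate function [19], which here is about $0.470$. For large ratios, the loss in Theorem 4 is about $0.164/\alpha$.

In any dimension, the optimal exponent for close hypotheses is given by the sandwiched Rényi divergence [31], [32] of order $\alpha/(1+\alpha)$. For $\sigma=\rho+\Delta$, put
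$$\begin{aligned}\tilde E_\alpha(\sigma)&=\frac{1+\alpha}\alpha\,\tilde D_{\frac\alpha{1+\alpha}}(\sigma\|\rho)=-\frac{(1+\alpha)^2}{\alpha}\log\operatorname{tr}\big(\rho^{\frac1{2\alpha}}\sigma\rho^{\frac1{2\alpha}}\big)^{\frac\alpha{1+\alpha}}\\&=\frac{1+\alpha}2\sum_{i,j}\frac{\rho_i^{1/\alpha}-\rho_j^{1/\alpha}}{\rho_i^{1+1/\alpha}-\rho_j^{1+1/\alpha}}\,|\Delta_{ij}|^2+O(\|\Delta\|^3),\end{aligned}\tag{16}$$
where the entries are taken in an eigenbasis of $\rho$.

**Theorem 6.** *For every $\xi<1$, the function $\xi\tilde E_\alpha$ is achievable on a neighborhood of $\rho$. Conversely, every sequence of level-$\epsilon$ classifiers satisfies*
$$\inf_{s\in\mathbb R}E_T(\rho^{is}\sigma\rho^{-is})\le\tilde E_\alpha(\sigma)+O(\|\sigma-\rho\|^3),$$
*with a constant that depends only on $\rho$ and $\alpha$.*

*Proof:* See Appendix F.

The two parts match because $\tilde E_\alpha$ is constant along $s\mapsto\rho^{is}\sigma\rho^{-is}$. At $\alpha=1$, the quadratic form in (16) is that of the symmetric logarithmic derivative (Bures) metric. As $\alpha\to\infty$, it tends to that of the relative entropy.

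## V. Classification with Measured Training Copies

A plug-in classifier first extracts classical information from the training copies. Call $T$ *measured* if $T=\sum_yT_y\otimes M_y$, where $\{M_y\}$ is any collective measurement of the training copies and each $T_y$ is a test on the observation. For a single observed copy of a pure qubit state, such classifiers are optimal [23]. For error exponents they are not. In the notation of (13), let
$$\kappa_{\rm m}=\frac12\sum_{i,j}|\rho_{ij}|^2\Big(\frac{\ell_{ij}}{\sigma_i\sigma_j}-\frac1{\ell_{ij}}\Big).\tag{17}$$

**Theorem 7.** *For every $\sigma>0$ there is a constant $C$ such that, for $\alpha\ge C$, every sequence of measured classifiers of level $\epsilon$ satisfies*
$$\sup_{\|\tilde\sigma-\sigma\|\le C/\alpha}\big\{D(\rho\|\tilde\sigma)-E_T(\tilde\sigma)\big\}\ge\frac{\kappa_{\rm m}}\alpha-\frac C{\alpha^2}.$$

*Proof:* See Appendix G.

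For $\sigma_i\ne\sigma_j$ we have $\ell_{ij}^3>\sigma_i\sigma_j(\sigma_i+\sigma_j)/2$ [33]. Hence $\kappa_{\rm m}>\kappa_1$ whenever the states do not commute. For a qubit with $\sigma_2\to0$,
$$\kappa_1\sim\tfrac12|\rho_{12}|^2\log^2(1/\sigma_2),\qquad \kappa_{\rm m}\sim\frac{|\rho_{12}|^2}{\sigma_2\log(1/\sigma_2)}.$$
Keeping the training copies in a quantum memory therefore reduces the required training by an unbounded factor.

## Appendix A: Proof of Theorem 1

Throughout, $\operatorname{poly}(N)$ denotes a quantity bounded by $(N+1)^C$. Constants do not depend on $n$, $k_j$ or $t$.

For $\sigma>0$, Hermitian $H$ and unitary $U$, let $\sigma[H]=e^{-H/2}\sigma e^{-H/2}$ and
$$\Gamma_t(\sigma,H,U)=\big(e^{tH/2}U\sigma[H]^tU^*e^{tH/2}\big)^{1/t},\qquad \Gamma_0(\sigma,H,U)=e^{H+U\log\sigma[H]U^*}.\tag{18}$$
We omit $U$ when it is the identity. The matrix in parentheses equals $I$ at $t=0$, so $\Gamma_t$ is smooth in all its arguments for $t\in[0,1]$. The same holds for $R_t$ on positive definite arguments. Taylor remainders below are therefore uniform in $t$.

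For $\theta'=(\rho',\sigma')$ and a pair $G=(G_0,G_1)$ of positive definite matrices, put
$$\Psi_t(\theta';G)=R_t(\rho'\|G_1)+\frac{k_0}nR_t(\rho'\|G_0)+\frac{k_1}nR_t(\sigma'\|G_1),\tag{19}$$
omitting the terms of absent blocks. With $\gamma_j=G_j/\operatorname{tr}G_j$, $\nu_0=k_0/n$ and $\nu_1=1+k_1/n$, we have
$$\Psi_t(\theta';G)=\Psi_t(\theta';\gamma)-\sum_j\nu_j\log\operatorname{tr}G_j.\tag{20}$$

**Lemma 1.** *Uniformly over $\sigma\in\mathcal S_a$,*
$$\Gamma_t(\sigma,H)=\sigma-\mathsf W_\sigma H+O(\|H\|^2),\qquad \operatorname{tr}\Gamma_t(\sigma,H)=1-\tfrac12\langle H,\mathsf W_\sigma H\rangle+O(\|H\|^3).\tag{21}$$
*For traceless Hermitian $\Delta,\Delta'$, up to terms of third order,*
$$R_t(\sigma+\Delta\|\sigma+\Delta')=\tfrac12\langle\Delta-\Delta',\mathsf M_\sigma^{-1}(\Delta-\Delta')\rangle.\tag{22}$$

*Proof:* Fix $X=\sigma[H]$, with eigenvalues $x_i$, and let $G(u)=(e^{utH/2}X^te^{utH/2})^{1/t}$. By the divided-difference formula for derivatives of matrix functions,
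$$G'(0)_{ij}=\frac t2(x_i^t+x_j^t)\frac{x_i-x_j}{x_i^t-x_j^t}H_{ij}.$$
Also $\frac d{du}\operatorname{tr}G(u)=\operatorname{tr}HG(u)$. Hence $G(1)=X+G'(0)+O(\|H\|^2)$ and
$$\operatorname{tr}G(1)=\operatorname{tr}X+\operatorname{tr}HX+\tfrac12\operatorname{tr}HG'(0)+O(\|H\|^3).$$
For $t=1$ we have $G(1)=\sigma$. Subtracting that case gives (21) with $\mathsf W_X$ in place of $\mathsf W_\sigma$. The map $X\mapsto\mathsf W_X$ is smooth, being a derivative of a smooth map, and $X=\sigma+O(\|H\|)$. This proves (21).

The divergence $R_t$ is nonnegative on states and vanishes on the diagonal, so its second-order term is a quadratic form in $\Delta-\Delta'$. This form is determined by the mixed derivative, which is $-\langle\Delta,\mathsf M_\sigma^{-1}\Delta'\rangle$ by the divided-difference formula. ∎

**Lemma 2.** *Let $0<t<1$, and let $E$ be bounded on $\mathcal K\subseteq\mathcal S_a^2$. Suppose that for each $\theta'\in\mathcal S^2$ there are Hermitian matrices $H_j(\theta)$, $\theta\in\mathcal K$, which commute with one another for each fixed $j$, such that*
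$$E(\theta)\le\Psi_t\big(\theta';(\Gamma_t(\theta_j,H_j(\theta),U_j))_{j=0,1}\big)\quad\text{for all }\theta\in\mathcal K\text{ and all unitary }U_0,U_1.\tag{23}$$
*Then, for every $\epsilon\in(0,1)$, a classifier of the form (7) has level $\epsilon$ and satisfies, on $\mathcal K$,*
$$\log\epsilon_1(T|\theta)\le-nE(\theta)+\frac{1-t}t\log\frac1\epsilon+\frac Ct\log(N+1).\tag{24}$$
*The same holds for $k_0=\infty$, with $\rho'=\rho$ fixed.*

*Proof:* Partition $\mathcal K$ into $\operatorname{poly}(N)$ cells of diameter at most $1/N$. Let $\mathcal N$ contain one point of each cell, at which $E$ is within $1/n$ of its supremum on the cell. Two points of a cell satisfy $\theta_j\le(1+\frac1{aN})\bar\theta_j$. Hence $e^{nE(\theta)}\mathbf B_\theta\le CB$ on $\mathcal K$.

For any $\theta\in\mathcal S^2$, the pairs $(1-\frac1{N+1})\theta+\frac1{N+1}\bar\theta$ with $\bar\theta\in\mathcal S^2$ form a set of measure $1/\operatorname{poly}(N)$. Hence $\mathbf A_\theta\le\operatorname{poly}(N)A$.

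By Schur–Weyl duality, $X^{\otimes m}=\bigoplus_\mu\pi_\mu(X)\otimes I$. There are $\operatorname{poly}(m)$ blocks, and each $\pi_\mu$ is irreducible of dimension $\operatorname{poly}(m)$. For $X\ge0$, the average $\Omega(X)=\int(UXU^*)^{\otimes m}dU$ is the scalar $\operatorname{tr}\pi_\mu(X)/\dim\pi_\mu$ on block $\mu$. It therefore commutes with every $Y^{\otimes m}$, and
$$X^{\otimes m}\le\operatorname{poly}(m)\,\Omega(X),\qquad \Omega(X)^t\le\operatorname{poly}(m)\,\Omega(X^t).\tag{25}$$

The operator $A$ is scalar on each product of blocks of the first $k_0+n$ and the last $k_1$ copies. This scalar is at most the largest eigenvalue there of some $\mathbf A_{\theta'}$. Average $\mathbf A_{\theta'}^{1-t}$ over independent rotations of $\rho'$ and $\sigma'$, and sum over the blocks. This bounds $A^{1-t}$ by $\operatorname{poly}(N)$ times a mixture of operators $\mathbf A_{\theta'}^{1-t}$. If $k_0=\infty$, the same argument applies to the last factor of $A=\rho^{\otimes n}\otimes\int\tau^{\otimes k_1}d\tau$. Thus
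$$\operatorname{tr}A^{1-t}B^t\le\operatorname{poly}(N)\sup_{\theta'}\operatorname{tr}\mathbf A_{\theta'}^{1-t}B^t.$$

Fix $\theta'$. By (25), $\theta_j^{\otimes m}\le\operatorname{poly}(m)(e^{H_j})^{\otimes m}\Omega(\theta_j[H_j])$, where $m=k_0$ for $j=0$ and $m=n+k_1$ for $j=1$. Let $C_\theta$ be the tensor product of the two operators $(e^{H_j})^{\otimes m}\Omega(\theta_j[H_j])$. The $C_\theta$ commute with one another. Since $x^t$ is operator monotone, and subadditive on scalars,
$$B^t\le\operatorname{poly}(N)\sum_{\theta\in\mathcal N}e^{tnE(\theta)}C_\theta^t.$$
By (25) again, $\operatorname{tr}\mathbf A_{\theta'}^{1-t}C_\theta^t$ is at most $\operatorname{poly}(N)$ times the average of $e^{-tn\Psi_t}$ over $U_0,U_1$, with $\Psi_t$ as in (23). Hence $\operatorname{tr}A^{1-t}B^t\le\operatorname{poly}(N)$.

Now (6) gives $\epsilon_0\le\lambda^t(N+1)^C$ and $e^{nE(\theta)}\epsilon_1\le\lambda^{t-1}(N+1)^C$. Choose $\lambda$ so that the first bound equals $\epsilon$. ∎

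**Lemma 3.** *Fix $a>0$ and $t_1<1$. There is a constant $C_1$ such that, for $0<t\le t_1$ and $0<\delta_0,\delta_1\le1/C_1$, the function*
$$E(\theta)=R_t(\theta)-\delta_0\kappa_0(t,\theta)-\delta_1\kappa_1(t,\theta)-C_1\delta^2\tag{26}$$
*satisfies the hypothesis of Lemma 2 on $\mathcal S_a^2$.*

*Proof:* If $\theta'\notin\mathcal S_{a/2}^2$, take $H_j=0$. Then each $\Gamma_t$ in (23) lies in $\mathcal S_a$, and (4) gives $\Psi_t\ge(1-t_1)a^2/(16\delta)$. For small $\delta$ this exceeds $\log(1/a)\ge E(\theta)$.

Let $\theta'\in\mathcal S_{a/2}^2$, and evaluate $L=(L_0,L_1)$, $\mathsf W$ and $\mathsf M$ at $\theta'$. Fix a constant $b$ such that, on $\mathcal S_{a/2}^2$,
$$R_t(\theta)\le R_t(\theta')+\langle L,\theta-\theta'\rangle+(b-1)\|\theta-\theta'\|^2.$$
Take $H_j=\delta_j(L_j-2b\theta_j')$, which does not depend on $\theta$, and define
$$\varphi(\theta)=\sum_j\Big\{-\nu_j\log\operatorname{tr}\theta_j[H_j]+b\,\frac{\operatorname{tr}\theta_j[H_j]^2}{(\operatorname{tr}\theta_j[H_j])^2}\Big\}.$$
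This differs from $\langle L-2b\theta',\theta\rangle+b\|\theta\|^2$ by a function with gradient $O(\delta)$. Therefore
$$\varphi(\theta)-\varphi(\theta')=\langle L,\theta-\theta'\rangle+b\|\theta-\theta'\|^2+O(\delta\|\theta-\theta'\|).\tag{27}$$
The $\kappa_j$ are Lipschitz and $C\delta u-u^2\le C^2\delta^2/4$, so
$$E(\theta)-\varphi(\theta)\le E(\theta')-\varphi(\theta')+O(\delta^2).\tag{28}$$

Given $\theta$ and $U_j$, define states $\theta_j''$ and scalars $c_j$ by $c_j\theta_j''[H_j]=U_j\theta_j[H_j]U_j^*$. For small $\delta$ we have $\theta''\in\mathcal S_{a/2}^2$. Put $G_j=\Gamma_t(\theta_j'',H_j)$, so that $\Gamma_t(\theta_j,H_j,U_j)=c_jG_j$. The second terms in $\varphi$ agree at $\theta$ and $\theta''$. Hence $\varphi(\theta)-\varphi(\theta'')=-\sum_j\nu_j\log c_j$, and the right side of (23) equals
$$\Psi_t(\theta';G)-\varphi(\theta'')+\varphi(\theta).$$

Let $\Delta_j=\gamma_j-\theta_j'$. We use (21) and $\mathsf W\theta_j'=0$. Up to errors $O(\|\Delta\|^2+\delta^2)$,
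$$\theta_j''-\theta_j'=\Delta_j+\delta_j\mathsf WL_j,\qquad -\nu_j\log\operatorname{tr}G_j=\tfrac12\delta_j\langle L_j,\mathsf WL_j\rangle,\qquad R_t(\rho'\|\gamma_1)=R_t(\theta')+\langle L_1,\Delta_1\rangle.$$
Substitute these into (20) and (27). The terms $\langle L_1,\Delta_1\rangle$ cancel, and (4) absorbs the errors $O(\|\Delta\|^2)$. We obtain
$$\begin{aligned}\Psi_t(\theta';G)-\varphi(\theta'')+\varphi(\theta')\ge{}&R_t(\theta')-\tfrac12\sum_j\delta_j\langle L_j,\mathsf WL_j\rangle-O(\delta^2)\\&+(\delta_1^{-1}-C)R_t(\sigma'\|\gamma_1)+\big[(\delta_0^{-1}-C)R_t(\rho'\|\gamma_0)-\langle L_0,\Delta_0\rangle\big].\end{aligned}\tag{29}$$
The first term on the second line is nonnegative. By (4), the bracket is nonnegative unless $\|\Delta_0\|=O(\delta_0)$. In that range, (22) shows that it is at least $-\frac12\delta_0\langle L_0,\mathsf ML_0\rangle-O(\delta^2)$.

Thus the right side of (29) is at least $E(\theta')+C_1\delta^2-O(\delta^2)$. The implied constants here and in (28) do not depend on $C_1$. Taking $C_1$ large proves (23). ∎

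We now prove the theorem. We may assume $k_j\le n^2$, by discarding copies or by preparing copies of a known state. This changes (11) by $O(1)$. On $\mathcal K$, the function $t^*$ is Lipschitz and takes values in some $[t_0,t_1]\subset(0,1)$.

Measure $m=\lceil b'n\rceil$ copies from each training block with a fixed informationally complete measurement. Let $\hat\theta$ be a point of $\mathcal K$ nearest to the unbiased linear estimate. For $\theta\in\mathcal K$, Hoeffding's inequality gives $\Pr[\|\hat\theta-\theta\|\ge u]\le Ce^{-cmu^2}$.

Apply Lemmas 2 and 3 to the remaining copies, with $t=t^*(\hat\theta)$ and $\epsilon=e^{-nE_0}$. The level holds for every value of $\hat\theta$. Removing $m$ copies changes each $\delta_j$ by $O(\delta^2)$, and the expression in (5) is stationary at $t^*(\theta)$. Hence the conditional type-II error probability obeys (11) with an additional term $C'n\|\hat\theta-\theta\|^2$, where $C'$ does not depend on $b'$. If $cb'\ge2C'$, the exponential of this term has bounded expectation. ∎

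## Appendix B: Proof of Theorem 2

We use Hirschman's inequality (see [27]). Let $g$ be bounded and continuous on $0\le\operatorname{Re}\zeta\le1$ and holomorphic inside. For $0<t<1$,
$$\log|g(t)|\le(1-t)\int p_{1-t}(s)\log|g(is)|\,ds+t\int p_t(s)\log|g(1+is)|\,ds,\tag{30}$$
where $p_t(s)=\dfrac{\sin\pi t}{2t(\cosh\pi s+\cos\pi t)}$ is an even probability density.

Fix a faithful $\theta$, Hermitian $H_0,H_1$, and faithful pairs $\theta'$ that may depend smoothly on $t\in[0,1]$. Put
$$\theta_j(s)=e^{isH_j/2}\theta_je^{-isH_j/2},\qquad G_j=\Gamma_t(\theta_j,H_j),\qquad \Psi_t=\Psi_t(\theta';G).$$
To each tensor factor attach a triple $(\mathsf a,\mathsf b,H)$. In the three blocks of (1), it is $(\rho',\rho,H_0)$, $(\rho',\sigma,H_1)$ and $(\sigma',\sigma,H_1)$, respectively. For each factor let
$$Q=\operatorname{tr}\Gamma_t(\mathsf b,H)^t\mathsf a^{1-t},\qquad Z=Q^{-1}\Gamma_t(\mathsf b,H)^t\mathsf a^{1-t}.$$
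Each $Z$ has trace one. Their tensor product $\mathbf Z_t$ runs from $\mathbf A_{\theta'}$ at $t=0$ to $\mathbf B_\theta$ at $t=1$.

**Lemma 4.** *Let $0\le T\le I$ and $h(t)=\operatorname{tr}T\mathbf Z_t$. For $0<t<1$, put $\Lambda_t=n\Psi_t+\int p_t(s)\log\epsilon_1(T|\theta(s))\,ds$. Then*
$$\log|h(t)|^2\le t\Lambda_t,\tag{31}$$
$$\log|h'(t)|^2\le t\Lambda_t+(1-t)\log\epsilon_0(T|\theta')+2\log N+C.\tag{32}$$

*Proof:* For each factor put $F(\zeta)=e^{\zeta H/2}\mathsf b[H]^{\zeta/2}$ and
$$f(\zeta)=Q^{-1}F(\zeta)F(t)^*\mathsf a^{1-(\zeta+t)/2}.$$
Then $f$ is holomorphic and bounded on the strip, and $f(t)=Z$. The matrix $F(is)$ is unitary. Moreover $F(1+is)F(1+is)^*=\mathsf b(s)$, where $\mathsf b(s)=e^{isH/2}\mathsf be^{-isH/2}$. It follows that
$$\|f(is)\mathsf a^{-1/2}\|^2=\|\mathsf b(s)^{-1/2}f(1+is)\|^2=Q^{-1}.$$
The product of the numbers $Q^{-1}$ over all factors is $e^{tn\Psi_t}$.

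Let $g(\zeta)=\operatorname{tr}T\bigotimes f(\zeta)$. By the Cauchy–Schwarz inequality and $T^2\le T$,
$$|g(is)|^2\le e^{tn\Psi_t}\operatorname{tr}\mathbf A_{\theta'}T,\qquad |g(1+is)|^2\le e^{tn\Psi_t}\epsilon_1(T|\theta(s)).$$
Now (30) gives (31).

The derivative $h'(t)$ is a sum of $N$ terms, in each of which one factor $Z$ is replaced by $dZ/dt$. This matrix is bounded and traceless. In such a term, replace all other factors by $f(\zeta)$. The tensor product is traceless for every $\zeta$, so on the line $\operatorname{Re}\zeta=0$ we may replace $T$ by $T-I$. The two boundary estimates then hold up to a constant factor, with $\epsilon_0(T|\theta')$ in place of $\operatorname{tr}\mathbf A_{\theta'}T$. Applying (30) to each term gives (32). ∎

We now prove the theorem. If $k_j>n^2$, we treat $\theta_j$ as known. This can only help the classifier, and it changes (12) by $O(1)$. Thus $\log N=O(\log n)$.

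Evaluate $L_j$ and $\mathsf M_\rho$ at $(t^*,\theta)$, and put $K=\delta_0\kappa_0(\theta)+\delta_1\kappa_1(\theta)$. Choose
$$H_j=\delta_jL_j,\qquad \rho'=\gamma_0-\delta_0\mathsf M_\rho L_0,\qquad \sigma'=\gamma_1,$$
where $\gamma_j=G_j/\operatorname{tr}G_j$. Since $\operatorname{tr}\mathsf M_\rho L_0=\operatorname{tr}\rho L_0/(1-t^*)=0$, the pair $\theta'$ is faithful for small $\delta$. A known component is left unchanged.

At $t=t^*$, Lemma 1 gives $R_t(\rho'\|\gamma_1)=R_t(\theta)-2K+O(\delta^2)$. The remaining terms of (20) add up to
$$\tfrac12\delta_0\langle L_0,\mathsf M_\rho L_0\rangle+\tfrac12\sum_j\delta_j\langle L_j,\mathsf W_{\theta_j}L_j\rangle+O(\delta^2)=K+O(\delta^2).$$
The coefficients of $\delta_0$ and $\delta_1$ in this expansion are smooth in $t$. Hence, for all $t\in[0,1]$,
$$\Psi_t=R_t(\theta)-K+O(\delta|t-t^*|+\delta^2).\tag{33}$$

Let $\Xi$ be the maximum of $\frac1n\log\epsilon_1(T|\tilde\theta)+E_1^*(\tilde\theta)$ over the allowed pairs $\tilde\theta$, or $-1$ if that is larger. There is a number $c_1=O(\delta)$ such that
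$$\tfrac1n\log\epsilon_1(T|\theta(s))\le\Xi-E_1^*(\theta)+c_1s+C\delta^2s^2\qquad\text{for all }s\in\mathbb R.\tag{34}$$
For $\delta|s|$ below a small constant, this is Taylor's theorem for $E_1^*$. For other $s$, the right side is positive if $C$ is large. The linear term integrates to zero against $p_t$. Also $\int s^2tp_t(s)\,ds\le C$, because $tp_t(s)\le1/(2\cosh\pi s-2)$.

If $\epsilon_1(T|\theta)\ge\frac12$, then (12) holds at $\tilde\theta=\theta$ for small $\delta$. Otherwise $h(0)-h(1)\ge\frac14$ for large $n$, so $|h'(t)|\ge\frac14$ for some $t\in(0,1)$. By (5) and $\psi''<0$,
$$tR_t(\theta)-(1-t)E_0-tE_1^*(\theta)\le-c(t-t^*)^2.$$
Combining this with (32)–(34), we obtain
$$\tfrac c2(t-t^*)^2+t(K-\Xi)\le C\Big(\delta^2+\frac{\log n}n\Big).$$
If $\Xi<K$, this forces $t\ge t^*/2$ for small $\delta$ and large $n$. In all cases, $\Xi\ge K-C'(\delta^2+n^{-1}\log n)>-1$, which proves (12). ∎

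## Appendix C: Proof of Theorem 3

We use the following bound of Li [34]. Let $A=\sum_ia_iP_i$ and $B=\sum_jb_jQ_j$ be nonnegative, where $\{P_i\}$ and $\{Q_j\}$ are resolutions of the identity into at most $M$ orthogonal projectors each. Then the Helstrom test satisfies
$$\operatorname{tr}A(I-T)+\operatorname{tr}BT\le C_0M^2\sum_{i,j}\min\{a_i,b_j\}\operatorname{tr}P_iQ_j,$$
with an absolute constant $C_0$.

For symmetric classifiers, we may replace $\mathbf A_\theta$ and $\mathbf B_\theta$ by their averages over the symmetry group. These have the form $\sum_ia_i(\theta)P_i$ and $\sum_jb_j(\theta)Q_j$, with $M\le(N+1)^4$ projectors that do not depend on $\theta$:

- If $k_0<\infty$, this holds because the Clebsch–Gordan decomposition is multiplicity free. The index $i$ lists the total spins of the first $k_0+n$ copies, of the last $k_1$ copies and of all copies. The index $j$ lists those of the first $k_0$, the last $n+k_1$ and all copies.
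- If $\rho$ is known, $i$ lists the total spin and its $z$-component for each of the two blocks. The index $j$ lists them for all copies together.

Put $\epsilon'=\epsilon(N+1)^{-C}$ and $\bar a_i=\max_\theta a_i(\theta)$. Define
$$q_j=\max\{\operatorname{tr}P_iQ_j:\ \bar a_i\operatorname{tr}P_iQ_j\ge4\epsilon'\},$$
where the maximum is over $i$ and an empty maximum is zero.

Let $T$ be symmetric of level $\epsilon'$. As in the argument of Nussbaum and Szkoła [35],
$$\sqrt{\operatorname{tr}P_iQ_j}\le\|Q_jT\|+\|(I-T)P_i\|\le\sqrt{\operatorname{tr}Q_jT}+\sqrt{\epsilon'/\bar a_i}.$$
Hence $\operatorname{tr}Q_jT\ge q_j/4$ for every $j$.

Let $T^\star$ be the Helstrom test for $A=\sum_i\bar a_iP_i/(4\epsilon')$ and $B=\sum_jQ_j/q_j$. If some $q_j$ vanish, replace them by positive numbers tending to zero and take a limit point. This test is symmetric, and each term in Li's sum is at most one. Thus $T^\star$ has level $4C_0M^4\epsilon'\le\epsilon$, and
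$$\operatorname{tr}Q_jT^\star\le C_0M^4q_j\le4C_0M^4\operatorname{tr}Q_jT.$$
Multiply by $b_j(\theta)$ and sum over $j$. ∎

## Appendix D: Proof of Theorem 4

For achievability, replace an infinite $k_j$ by $n^2$, and apply Lemmas 2 and 3 with $t=n^{-1/2}$. The last two terms of (24) are $o(n)$, and (26) converges to the stated function.

For the converse, take any fixed $H_j$ and any fixed faithful $\theta'$ in Lemma 4, and let $t=n^{-2/3}$. Each factor satisfies $\|Z\mathsf a^{-1/2}\|^2=1+\|(Z-\mathsf a)\mathsf a^{-1/2}\|^2=1+O(t^2)$. Since $N=O(n)$,
$$|h(t)-\operatorname{tr}T\mathbf A_{\theta'}|^2\le\|(\mathbf Z_t-\mathbf A_{\theta'})\mathbf A_{\theta'}^{-1/2}\|^2=(1+O(t^2))^N-1\to0.$$
Suppose that $\operatorname{tr}T\mathbf A_{\theta'}\ge c_0>0$. Then (31) gives $\Lambda_t\ge-O(1/t)=-o(n)$.

The function $\frac1n\log\epsilon_1(T|\theta(s))$ is bounded, because $\mathbf B_{\theta(s)}\ge a^N\mathbf A_{\theta'}$ when $\theta\in\mathcal S_a^2$. Also $p_t$ converges in $L^1$ to $p_0(s)=\pi/(2\cosh\pi s+2)$. Hence, uniformly over such $T$,
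$$-\frac1n\int p_0(s)\log\epsilon_1(T|\theta(s))\,ds\le\Psi_0+o(1).\tag{35}$$
By Fatou's lemma, every sequence of level-$\epsilon$ classifiers satisfies
$$\int p_0(s)E_T(\theta(s))\,ds\le\Psi_0\big(\theta';(\Gamma_0(\theta_j,H_j))_{j=0,1}\big),\tag{36}$$
provided that $H_j=0$ and $\theta_j'=\theta_j$ for a known component.

Make the choices of Appendix B, with $t^*=0$ and $\delta_j=1/\alpha_j$. By (33), the right side of (36) is $D(\rho\|\sigma)-K+O(\delta^2)$. Let $\Xi$ be the supremum in the theorem, which is nonnegative by the quantum Stein lemma. As in (34), the left side of (36) is at least $D(\rho\|\sigma)-\Xi-O(\delta^2)$. ∎

We record two facts for the next two proofs. First, if (23) holds at $t=0$ with uniformly bounded $H_j$, then $E$ is achievable. Indeed, $\Gamma_t\to\Gamma_0$ uniformly, and $R_t\to R_0$ uniformly on compact sets by Dini's theorem. So for every $\eta>0$, the function $E-\eta$ satisfies (23) at some $t>0$, and a diagonal argument applies.

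Second, for known $\rho$, $\theta'=(\rho,\tau)$ and $\omega=(\rho+\alpha\tau)/(1+\alpha)$, we have
$$\Psi_0=-S(\rho)-\alpha S(\tau)-(1+\alpha)\operatorname{tr}\omega\big(H+U\log\sigma[H]U^*\big).\tag{37}$$

## Appendix E: Proof of Theorem 5

Let $Y=\operatorname{diag}(1,-1)$ and $H=(u+\operatorname{artanh}z_\sigma)Y$. From its trace and determinant, $\sigma[H]$ has eigenvalues $\sqrt{\det\sigma}\,e^{\pm y}$, where
$$\cosh y=g\cosh u,\qquad g^2=\frac{1-z_\sigma^2}{1-r_\sigma^2}\ge1,\qquad y\ge0.$$
The largest value over $U$ of the trace in (37) is therefore
$$\phi(u)=\tfrac12\log\det\sigma+z_\omega\operatorname{artanh}z_\sigma+z_\omega u+r_\omega y.$$

We have $0\le y-|u|-\log g\le e^{-2|u|}$ and $|z_\omega|\le r_\omega$. Hence the minimum of $\phi$ over $|u|\le M$ is within $e^{-2M}$ of $\inf\phi$. In particular, $\inf\phi$ is continuous in $(\omega,\sigma)$.

If $x_\omega,x_\sigma>0$, the infimum is attained where $\phi'=0$, that is, at
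$$\sinh u=-\frac{z_\omega\sqrt{g^2-1}}{g\,x_\omega},\qquad \sinh y=\frac{r_\omega\sqrt{g^2-1}}{x_\omega}.$$
This gives $\inf\phi=\Phi(\omega,\sigma)$, and the identity extends by continuity.

For achievability, choose for each $(\tau,\sigma)$ the best $u$ in $[-M,M]$. The resulting matrices $H$ are bounded and commute. By (37), the function $E_\alpha-(1+\alpha)e^{-2M}$ satisfies (23) at $t=0$. Now let $M\to\infty$ slowly with $n$.

For the converse, let $\sigma$ be non-diagonal, and let $\tau$ be positive definite and non-diagonal. Take the minimizing $u$. Let $\omega^*$ have the eigenvalues of $\omega$ and the eigenvectors of $\sigma[H]$, in matching order. First-order perturbation of the eigenvalues of $\sigma[H]$ gives
$$0=\phi'(u)=\operatorname{tr}Y(\omega-\omega^*).$$
Thus the qubit states $\omega$ and $\omega^*$ have the same spectrum and the same diagonal. It follows that $\omega^*=U\omega U^*$ for a diagonal unitary $U$, and so $\omega^*=(\rho+\alpha U\tau U^*)/(1+\alpha)$.

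Apply (36) with this $H$ and $\theta'=(\rho,U\tau U^*)$. By (37), its right side equals the expression in braces in (15). Every $\sigma(s)$ is a diagonal rotation of $\sigma$, and the admissible $\tau$ are dense in $\mathcal S$. This proves the converse for non-diagonal $\sigma$.

For diagonal $\sigma$, we have $\Phi=\operatorname{tr}\omega\log\sigma$. Then $E_\alpha(\sigma)=D(\rho\|\sigma)$, and the quantum Stein lemma applies. ∎

## Appendix F: Proof of Theorem 6

For $\eta>0$, take $H=-\eta\log\rho$ and define
$$Q_\eta=\operatorname{tr}(\rho^{\eta/2}\sigma\rho^{\eta/2})^{1/(1+\eta)},\qquad F_\eta(\sigma)=-(1+\alpha)(1+\eta)\log Q_\eta.$$
Then $F_{1/\alpha}=\tilde E_\alpha$. A second-order expansion of $\operatorname{tr}X^{1/(1+\eta)}$ at $X=\rho^{1+\eta}$ gives
$$F_\eta(\rho+\Delta)=\frac{1+\alpha}2\sum_{i,j}\frac{\rho_i^\eta-\rho_j^\eta}{\rho_i^{1+\eta}-\rho_j^{1+\eta}}|\Delta_{ij}|^2+O(\|\Delta\|^3).$$
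This proves the expansion in (16). The quadratic form is positive definite and continuous in $\eta$.

Define the state $\chi=Q_\eta^{-1}U\sigma[H]^{1/(1+\eta)}U^*$. Then (37) can be rewritten as
$$\Psi_0=F_\eta(\sigma)+(1+\alpha)(1+\eta)D(\omega\|\chi)+\big[D(\rho\|\omega)+\alpha D(\tau\|\omega)-(1+\alpha)\eta D(\omega\|\rho)\big].\tag{38}$$
Since $\tau-\omega=(\omega-\rho)/\alpha$, (22) shows that the bracket equals
$$(1+\alpha)(\alpha^{-1}-\eta)D(\omega\|\rho)+O(\|\omega-\rho\|^3).$$

For the converse, take $\eta=1/\alpha$ and $U=I$. Then $\chi=\rho+O(\|\Delta\|)$, so for small $\Delta$ there is a positive definite state $\tau$ with $\omega=\chi$. For this choice $\Psi_0=\tilde E_\alpha(\sigma)+O(\|\Delta\|^3)$, and (36) gives the claim.

For achievability, choose $\eta<1/\alpha$ so that $F_\eta\ge\xi\tilde E_\alpha$ near $\rho$. The bracket in (38) is nonnegative for $\tau$ in some neighborhood $\mathcal U$ of $\rho$. For these $\tau$, we have $\Psi_0\ge F_\eta(\sig)$ for every $U$.

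For $\tau\notin\mathcal U$, take $H=\log\rho$ instead. Then $\log\sigma[H]=O(\|\Delta\|)$, so $\Psi_0\ge\alpha D(\tau\|\rho)-O(\|\Delta\|)$. This exceeds $F_\eta(\sigma)$ when $\Delta$ is small, uniformly in $\tau\notin\mathcal U$. Thus $F_\eta$ satisfies (23) at $t=0$ on a neighborhood of $\rho$. ∎

## Appendix G: Proof of Theorem 7

Work in an eigenbasis of $\sigma$, and put $\delta=1/\alpha$ and $u_{ij}=\frac12\log(\sigma_i/\sigma_j)$. The Fourier transform of $p_0$ gives
$$\mu_{ij}:=\int p_0(s)e^{\mathrm isu_{ij}}ds=\frac{u_{ij}}{\sinh u_{ij}}=\frac{\sqrt{\sigma_i\sigma_j}}{\ell_{ij}}.$$
Let $\Delta$ have zero diagonal and off-diagonal entries $\rho_{ij}/\mu_{ij}$. Rotate $\sigma+\delta\Delta$ with $H=\log\sigma$, obtaining
$$\sigma(s)=\sigma+\delta\,\sigma^{\mathrm is/2}\Delta\sigma^{-\mathrm is/2}.$$
These are states within $O(\delta)$ of $\sigma$. Put $\tau=\int p_0(s)\sigma(s)\,ds$ and $G=\Gamma_0(\sigma+\delta\Delta,H)$, so that
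$$\log G=\log\sigma+\log(I+\delta\sigma^{-1/2}\Delta\sigma^{-1/2}).$$

Let $P$ and $P_s$ be the laws of the outcome $y$ when the training state is $\tau$ and $\sigma(s)$, respectively. By the level constraint, the set
$$\mathcal Y=\{y:\operatorname{tr}T_y\rho^{\otimes n}\ge(1-\epsilon)/2\}$$
has $P(\mathcal Y)\ge(1-\epsilon)/2$. Let $P'=P(\cdot\,|\mathcal Y)$. By Jensen's inequality,
$$-\log\epsilon_1(T|\sigma(s))\le-\mathbb E_{P'}\log\operatorname{tr}T_y\sigma(s)^{\otimes n}+D(P'\|P_s).$$

For $0<v\le1$, the Petz divergence $D_{1+v}$ of order $1+v$ is additive and satisfies the data processing inequality. Therefore
$$D(P'\|P_s)\le D_{1+v}(P'\|P_s)\le k_1D_{1+v}(\tau\|\sigma(s))+\frac{1+v}v\log\frac2{1-\epsilon}.$$
Integrate against $p_0$, and apply (35), with no training blocks, to each $T_y$ with $y\in\mathcal Y$. Letting $n\to\infty$ and then $v\to0$, we obtain
$$\int p_0(s)E_T(\sigma(s))\,ds\le D(\rho\|G)+\alpha\int p_0(s)D(\tau\|\sigma(s))\,ds.$$

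Up to errors $O(\delta^2)$,
$$\begin{aligned}D(\rho\|G)&=D(\rho\|\sigma)-\delta\sum_{i\ne j}\frac{|\rho_{ij}|^2\ell_{ij}}{\sigma_i\sigma_j},\\ \int p_0(s)D(\rho\|\sigma(s))\,ds&=D(\rho\|\sigma)-\delta\sum_{i\ne j}\frac{|\rho_{ij}|^2}{\ell_{ij}},\\ \alpha\int p_0(s)D(\tau\|\sigma(s))\,ds&=\frac\delta2\sum_{i\ne j}\frac{(1-\mu_{ij}^2)|\Delta_{ij}|^2}{\ell_{ij}}=\delta\kappa_{\rm m},\end{aligned}$$
where the last line uses (22). Hence the $p_0$-average of $D(\rho\|\sigma(s))-E_T(\sigma(s))$ is at least $2\delta\kappa_{\rm m}-\delta\kappa_{\rm m}-O(\delta^2)$. ∎
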